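\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm_main}}
\newtheorem*{corB}{Corollary~\ref{cor_class}}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A Short Proof of the Volume Formula for\\ Twisted Teichm\"uller Curves}
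\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\equiv 5 \bmod 8$ be a fundamental discriminant and let $C$ be the Teichm\"uller curve of the L-shaped billiard table on the Hilbert modular surface $X_D$. For class number one, C.~Wei\ss{} showed that twisting $C$ by a matrix $M$ multiplies its volume by the degree of the covering $X_D(M)\to X_D$. We give a short proof, valid for every class number. It uses four parabolic elements of the Veech group and elementary arithmetic. It also shows that primitive matrices of equal determinant define the same twisted curve, as Wei\ss{} conjectured.
\end{abstract}

\section{Introduction}

Fix a real quadratic field $K=\QQ(\sqrt D)$ of discriminant $D$, with ring of integers $\OO$ and Galois involution $\sigma$. The group $\GL_2^+(K)$ of matrices of totally positive determinant acts on $\HH\times\HH^-$ by $(z_1,z_2)\mapsto(Mz_1,M^\sigma z_2)$. The quotient by $\SL_2(\OO)$ is the Hilbert modular surface $X_D$. Moving the curve $z_2=-z_1$ by $M$ and projecting to $X_D$ produces the curves of F.~Hirzebruch and D.~Zagier \cite{HZ76}. In \cite{Wei12}, C.~Wei\ss{} applied the same operation to Teichm\"uller curves.

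\paragraph{Teichm\"uller curves in genus $2$.}
For $D\equiv1\bmod 4$ put $w=(1+\sqrt D)/2$. Let $L_D$ be the translation surface obtained from the polygon
\[
[0,w]\times[0,1]\ \cup\ [0,1]\times[0,w]
\]
by identifying opposite sides. By work of K.~Calta \cite{Cal04} and C.~McMullen \cite{McM03}, its Veech group $\Gamma=\SL(L_D)$ is a lattice. The Teichm\"uller curve $C=\HH/\Gamma$ lies on $X_D$, where it is the image of the graph $\GG$ of a holomorphic function $\varphi:\HH\to\HH^-$.

\paragraph{Twisted Teichm\"uller curves.}
For $M\in\GL_2^+(K)$ let $\SL_M(L_D)$ be the stabilizer of $M\GG$ in $\SL_2(\OO)$. The \textbf{twisted Teichm\"uller curve} is $C_M=\HH/\SL_M(L_D)$, mapped to $X_D$ by $z\mapsto(Mz,M^\sigma\varphi(z))$. Its volume is $-2\pi\chi(C_M)$, where $\chi$ is the orbifold Euler characteristic. We also put
\[
G_M=\SL_2(\OO)\cap M^{-1}\SL_2(\OO)M,\qquad X_D(M)=(\HH\times\HH^-)/G_M .
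\]

\paragraph{Statement of main results.}

\begin{thmA}
Let $D\equiv5\bmod 8$ be a fundamental discriminant. For every $M\in\GL_2^+(K)$,
\[
\chi(C_M)=\deg\big(X_D(M)\to X_D\big)\cdot\chi(C).
\]
\end{thmA}

For class number one this is the main theorem of \cite{Wei12}, where $M$ is normalized to be upper triangular. Call a matrix \textbf{primitive} if its entries lie in $\OO$ and generate the unit ideal. The proof has the following by-product.

\begin{corB}
Let $D\equiv5\bmod 8$ be a fundamental discriminant and let $M,N\in\GL_2^+(K)$ be primitive. If $\det M=\det N$, then $C_M$ and $C_N$ coincide in $X_D$. If they coincide, then $\det M/\det N$ is a unit.
\end{corB}

For narrow class number one, the second assertion is in \cite{Wei12}. The first is conjectured there, and proved for prime determinants and for diagonal matrices. We also recover Wei\ss's partial volume formula for the other discriminants, again for every class number (Theorem~\ref{thm_other}).

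\paragraph{Comparison to the original proof.}
As in \cite{Wei12}, there are two steps. The first shows that $\Gamma$ is the whole stabilizer of $\GG$ in $\SL_2(K)$. Wei\ss{} uses Margulis' commensurator theorem and a study of the possible roots of parabolic elements. We observe instead that the stabilizer preserves a lattice in $K^2$, and that locally $\Gamma$ preserves only the multiples of $\OO^2$.

The second step computes $[\Gamma:\Gamma\cap G_M]$. Wei\ss{} lists coset representatives one prime factor at a time. He distinguishes split, inert and ramified primes, and first and higher powers, and afterwards passes from diagonal to triangular matrices. We move an arbitrary point of $\PP(\OO/p^k)$ to a base point. There are two short cases, and neither needs an induction on $k$.

\paragraph{Earlier work.}
No result of \cite{Wei12} is assumed, but its outline is kept. The matrices $T,Z,L$ below and the description of cosets by a projective line also appear there. Separating the primes by powers of parabolic elements is a known device for Veech groups of origamis; see G.~Weitze-Schmith\"usen \cite{WS12} and her paper with J.-C.~Schlage-Puchta \cite{SW18}. The uniqueness of a stable lattice with irreducible reduction is standard (compare \cite[Chapter~I, \S1.1]{Ser68}), as is the invariance of the Schwarzian derivative.

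For $D=5$, where $\Gamma$ is a Hecke triangle group, congruence subgroups were studied in \cite{CLLT94}, and F.~Calegari \cite{Cal25} determined the whole congruence closure. Square discriminants are treated in \cite{Wei13}. Note that we prove transitivity on projective lines, not surjectivity onto $\SL_2(\OO/\nn)$. The latter fails already for $\nn=(2)$, where the image is dihedral of order $10$; see \cite{GP21} and \cite{Cal25}.

\paragraph{Structure of the paper.}
Section~\ref{sec_background} fixes some linear algebra, and Section~\ref{sec_teich} constructs the four parabolic elements. The two steps are carried out in Sections~\ref{sec_stab} and~\ref{sec_calc}. Until Section~\ref{sec_other} we assume that $D\equiv5\bmod 8$.

\section{Background}\label{sec_background}

We write $\OO_\pp\subset K$ for the localization of $\OO$ at a prime ideal $\pp$, and $\N$ for the norm of an ideal. The projective line $\PP(\OO/\nn)$ consists of the unimodular pairs $(x:y)$ up to units. It is the product of the projective lines modulo the prime power factors of $\nn$. It has $\N(\nn)\prod_{\pp\mid\nn}(1+\N(\pp)^{-1})$ points, and it maps onto $\PP(\OO/\mathfrak m)$ for every divisor $\mathfrak m$ of $\nn$.

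\paragraph{Transvections.}
For a vector $u$ and a scalar $\mu$, let $t(u,\mu)$ be the linear map
\[
v\longmapsto v+\mu\det(u,v)\,u .
\]
Then $t(u,\mu)^j=t(u,j\mu)$. Two transvections $t(u,\mu)$ and $t(u',\mu')$ with $u,u'\in\OO^2$ and $\mu,\mu'\in\OO$ are called \textbf{transversal at $\pp$} if $\mu\mu'\det(u,u')\notin\pp$.

\begin{lem}\label{lem_pair}
A pair that is transversal at $\pp$ has no common invariant line in $(\OO/\pp)^2$. If $\pp$ lies over a split prime $p$, the pair generates $\SL_2(\OO/\pp^k)=\SL_2(\ZZ/p^k)$ for every $k$.
\end{lem}

\begin{proof}
In the basis $u,u'$ of $\OO_\pp^2$ the two maps are $\mat1\alpha01$ and $\mat10\beta1$ with units $\alpha,\beta$. Modulo $\pp$ each has exactly one invariant line, and the two lines differ. Over $\ZZ/p^k$ their powers are all the elementary matrices, and these generate $\SL_2$.
\end{proof}

\paragraph{The level of a matrix.}
Let $\mathfrak c$ be the fractional ideal generated by the entries of $M\in\GL_2^+(K)$. We call the integral ideal $\nn=\det(M)\,\mathfrak c^{-2}$ the \textbf{level} of $M$. For primitive $M$ it is $(\det M)$.

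\begin{lem}\label{lem_level}
The group $G_M$ is the stabilizer in $\SL_2(\OO)$ of a point $\xi_M\in\PP(\OO/\nn)$.
\end{lem}

\begin{proof}
An element of $\SL_2(\OO)$ lies in $G_M$ exactly when it preserves $M^{-1}\OO^2$, or equivalently $\Lambda_M=\mathfrak c^{-1}\det(M)M^{-1}\OO^2$. By the elementary divisor theorem, for each $\pp$ we can write $M=cA\,\diag(1,d)B$, where $A,B\in\GL_2(\OO_\pp)$ and $c,d$ generate $\mathfrak c\OO_\pp$ and $\nn\OO_\pp$. Then $\Lambda_M\OO_\pp=B^{-1}\diag(d,1)\OO_\pp^2$. Hence $\nn\OO^2\subset\Lambda_M\subset\OO^2$, and $\Lambda_M/\nn\OO^2$ is spanned by a unimodular vector. This vector defines $\xi_M$.
\end{proof}

\section{Teichm\"uller Curves}\label{sec_teich}

The only substantial result that we quote is the one needed to define twisted Teichm\"uller curves.

\begin{thm}[McMullen, {\cite[\S\S9--10]{McM03}}; see also \cite{MZ16}]\label{thm_mcm}
The Veech group $\Gamma$ is a lattice in $\SL_2(\RR)$ and is contained in $\SL_2(\OO)$. The Jacobians along $C$ are parametrized by the graph $\GG$ of a holomorphic function $\varphi:\HH\to\HH^-$ that is not a M\"obius transformation. The stabilizer of $\GG$ in $\SL_2(\OO)$ is $\Gamma$.
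\end{thm}

The normalization comes from the period lattice $\OO\oplus i\OO$ of $L_D$, and the last assertion reflects Torelli's theorem. Conventions for the action on $\HH$ differ by conjugation with $\diag(-1,1)$. This does not affect $\Gamma$, since that reflection is a symmetry of $L_D$.

Put $\nu=w(w-1)=(D-1)/4$. This is an odd integer, and $w^\sigma=1-w$.

\begin{lem}\label{lem_four}
The group $\Gamma$ contains the transvections
\[
T=\begin{pmatrix}1&w\\0&1\end{pmatrix}\quad\text{and}\quad Z=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]
If $D>5$, it also contains $L=t\big((w,2),w+1\big)$ and $L'=t\big((2,w),w+1\big)$.
\end{lem}

\begin{proof}
We use Veech's construction \cite{Vee89}. Suppose the surface is a union of cylinders parallel to $u$. If one of them has area $A$ and core curve of holonomy $cu$, then its affine Dehn twist has derivative $t(u,c^2/A)$ and fixes the boundary pointwise. Call $c^2/A$ the \emph{twist number} of the cylinder. Thus $t(u,\mu)\in\Gamma$ whenever $\mu$ is an integer multiple of all the twist numbers.

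For $u=(1,0)$ the twist numbers are $w$ and $1/(w-1)=w/\nu$. So $T\in\Gamma$.

Now let $D>5$, so that $w>2$, and let $u=(w,2)$. Flow with velocity $u/2$ and consider the first return to the bottom edge $\RR/w\ZZ$. The intervals $I=(0,1)$ and $J=I+w/2$ are disjoint. Crossing the rectangle $[0,w]\times[0,1]$ takes time $1$ and adds $w/2$. A trajectory that started in $J$ must then also cross $[0,1]\times[1,w]$. This takes time $w-1$ and rotates $I$ by $(w-1)w/2=\nu/2\equiv 1/2 \bmod 1$.

So the return map exchanges the two intervals of length $(w-2)/2$ between $I$ and $J$, and it permutes the four halves of $I$ and $J$ cyclically. This gives two cylinders, with periods $2$ and $4+2(w-1)=2(w+1)$. Their holonomies are $u$ and $(w+1)u$, and their areas are $w-2$ and $w+1$. The twist numbers are therefore $1/(w-2)$ and $w+1$. As $(w+1)(w-2)=\nu-2$ is an integer, $L\in\Gamma$.

Finally, the symmetry $(x,y)\mapsto(y,x)$ of $L_D$ normalizes $\Gamma$. It conjugates $T$ to $Z$ and $L^{-1}$ to $L'$.
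\end{proof}

\begin{cor}\label{cor_pairs}
The pair $T,Z$ is transversal at every $\pp\nmid w$. The pair $L,L'$ is transversal at every $\pp\mid w$.
\end{cor}

\begin{proof}
The first claim is clear. If $\pp\mid w$, then $\pp\mid\nu$, so $\pp\nmid2$ and $D>5$. Hence $(w+1)^2(w^2-4)\equiv-4\not\equiv0\bmod\pp$.
\end{proof}

\section{The Stabilizer of the Graph}\label{sec_stab}

Let $\Delta$ be the stabilizer of $\GG$ in $\SL_2(K)$. By definition,
\begin{equation}\label{eq_stab}
M^{-1}\SL_M(L_D)M=\Delta\cap M^{-1}\SL_2(\OO)M .
\end{equation}
The aim of this section is to show that $\Delta=\Gamma$.

\begin{lem}\label{lem_finite}
The index $[\Delta:\Gamma]$ is finite.
\end{lem}

\begin{proof}
Since $T$ preserves $\GG$, the function $\varphi$ is not constant. It is not a M\"obius transformation, so its Schwarzian derivative $f$ is a nonzero meromorphic function on $\HH$. For $g\in\Delta$ we have $\varphi\circ g=g^\sigma\circ\varphi$, and the chain rule gives
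\[
f(gz)\,g'(z)^2=f(z).
\]
The elements $g\in\SL_2(\RR)$ satisfying this identity form a closed subgroup $H$. It is proper, because translations would force $f$ to be constant and dilations would then force $f=0$. The Lie algebra of $H$ is stable under $T$ and $Z$, which together act irreducibly on $\mathfrak{sl}_2(\RR)$. So $H$ is discrete, and it contains the lattice $\Gamma$ with finite index.
\end{proof}

\begin{lem}\label{lem_lattice}
Suppose $\Gamma$ contains a pair that is transversal at $\pp$. Then every $\Gamma$-stable $\OO_\pp$-lattice in $K^2$ is a scalar multiple of $\OO_\pp^2$, and $\Delta\subset\SL_2(\OO_\pp)$.
\end{lem}

\begin{proof}
Scale the lattice so that it lies in $\OO_\pp^2$ but not in $\pp\OO_\pp^2$. Its image in $(\OO/\pp)^2$ is a nonzero $\Gamma$-stable subspace, hence everything by Lemma~\ref{lem_pair}. By Nakayama's lemma the lattice is $\OO_\pp^2$.

By Lemma~\ref{lem_finite}, the sum $\sum_{g\in\Delta}g\OO_\pp^2$ has only finitely many distinct terms. It is thus a $\Delta$-stable lattice, and so a multiple of $\OO_\pp^2$. Hence $\Delta$ preserves $\OO_\pp^2$.
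\end{proof}

\begin{thm}\label{thm_stab}
We have $\Delta=\Gamma$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor_pairs}, Lemma~\ref{lem_lattice} applies at every $\pp$. So $\Delta\subset\SL_2(\OO)$, and Theorem~\ref{thm_mcm} gives the claim.
\end{proof}

\section{Calculations for Twisted Teichm\"uller Curves}\label{sec_calc}

The volume formula will follow from the next result.

\begin{thm}\label{thm_trans}
The group $\Gamma$ acts transitively on $\PP(\OO/\nn)$ for every nonzero ideal $\nn$.
\end{thm}

We first work modulo a power $q=p^k$ of a rational prime. There are two cases, according to whether $p$ divides $\nu$.

\subsection{Primes not Dividing $\nu$}

Here $w$ is a unit modulo $q$. Conjugation by $\diag(w,1)$ turns $T$ and $Z$ into the matrices of the following proposition, with $\theta=w^2=w+\nu$. Its hypothesis on small primes holds: $2$ is inert, and if $3\nmid\nu$ then $D=4\nu+1\not\equiv1\bmod 3$.

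\begin{prop}\label{prop_unit}
Let $\theta$ be prime to $p$ with $\OO=\ZZ[\theta]$. If $p=2$, assume that $p$ is inert, and if $p=3$, assume that $p$ is not split. Then $A=\mat1\theta01$ and $B=\mat1011$ generate a group that is transitive on $\PP(\OO/q)$.
\end{prop}

\begin{proof}
We move an arbitrary point $(x:y)$ to $(0:1)$ in four steps. Let $r$ be the number of primes above $p$. Then $r<p$, and $r+1<p$ unless $p$ is inert.

(1) For each $\pp\mid p$, the integers $j$ with $y+jx\in\pp$ form at most one class modulo $p$. Since $r<p$, some $y+jx$ is a unit modulo $q$. So $B^j$ takes our point to one of the form $(z:1)$.

(2) Write $z=c+d\theta$ with $c,d\in\ZZ$. Powers of $A$ change $d$ arbitrarily. We use them to make both $d$ and $z$ prime to $p$. If $p$ is inert, $d=1$ will do. Otherwise at most $r+1<p$ classes of $d$ modulo $p$ have to be avoided.

(3) The integer $n=zz^\sigma$ is prime to $p$, and $(z:1)=(n:c+d\theta^\sigma)$. So a power of $B$ takes this point to $(n:d\theta^\sigma)$.

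(4) The integer $m=d\theta\theta^\sigma$ is prime to $p$, and $(n:d\theta^\sigma)=(n\theta:m)$. So a power of $A$ takes this point to $(0:1)$.
\end{proof}

\subsection{Primes Dividing $\nu$}

\begin{prop}\label{prop_split}
If $p$ is an odd prime dividing $\nu$, then $T,Z,L,L'$ generate a group that is transitive on $\PP(\OO/q)$.
\end{prop}

\begin{proof}
Since $p\mid w(w-1)$, we have $(p)=\pp\pp^\sigma$ with $w\equiv0\bmod\pp$ and $w\equiv1\bmod\pp^\sigma$. Accordingly
\[
\OO/q=\OO/\pp^k\times\OO/(\pp^\sigma)^k=\ZZ/q\times\ZZ/q,
\]
and matrices and points have two components. By Lemma~\ref{lem_pair} and Corollary~\ref{cor_pairs}, the first components of $L,L'$ generate $\SL_2(\ZZ/q)$, and so do the second components of $T,Z$.

Choose $h\in\langle T,Z\rangle$ with second component $S=\mat0{-1}10$. Its first component is trivial modulo $p$, like those of $T$ and $Z$. As $q$ is odd, it follows that $h^q=(1,S^{\pm1})$. Thus $T$ and $h^q$ both fix $(1:0)$ in the first component. In the second they generate $\SL_2(\ZZ/q)$, because $STS^{-1}=Z^{-1}$.

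Given any point, move its first component to $(1:0)$ with $L$ and $L'$. Then move its second component to $(1:0)$ with $T$ and $h^q$.
\end{proof}

\subsection{The Volume}

\begin{proof}[Proof of Theorem~\ref{thm_trans}]
Write $\nn=\prod_p\nn_p$, where $\nn_p$ contains a power of $p$. By the two propositions, words in the transvections of Lemma~\ref{lem_four} act transitively on each factor $\PP(\OO/\nn_p)$. Fix $p$ and choose $e\in\ZZ$ with $e\equiv1\bmod\nn_p$ and $e\equiv0\bmod\nn\nn_p^{-1}$. In such a word, replace each letter $t$ by $t^e=1+e(t-1)$. The new word acts like the old one on $\PP(\OO/\nn_p)$, and trivially on the other factors. So the factors can be adjusted independently.
\end{proof}

\begin{thm}\label{thm_main}
Let $D\equiv5\bmod 8$ be a fundamental discriminant and let $M\in\GL_2^+(K)$ have level $\nn$. Then
\[
\frac{\chi(C_M)}{\chi(C)}=\deg\big(X_D(M)\to X_D\big)=\N(\nn)\prod_{\pp\mid\nn}\Big(1+\frac1{\N(\pp)}\Big).
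\]
\end{thm}

\begin{proof}
By \eqref{eq_stab} and Theorem~\ref{thm_stab}, the group $\SL_M(L_D)$ is conjugate to $\Gamma\cap G_M$. All groups involved contain $-1$, so
\[
\chi(C_M)/\chi(C)=[\Gamma:\Gamma\cap G_M],\qquad \deg\big(X_D(M)\to X_D\big)=[\SL_2(\OO):G_M].
\]
By Lemma~\ref{lem_level}, these indices are the sizes of the orbits of $\xi_M$ under $\Gamma$ and under $\SL_2(\OO)$. By Theorem~\ref{thm_trans}, both orbits are all of $\PP(\OO/\nn)$.
\end{proof}

With M.~Bainbridge's formula $\chi(C)=-\frac92\chi(X_D)$ from \cite{Bai07}, the volume of $C_M$ is therefore $9\pi\,\chi(X_D)\cdot|\PP(\OO/\nn)|$.

\subsection{Classification of Twisted Teichm\"uller Curves}

The curves $C_M$ and $C_N$ coincide in $X_D$ exactly when $JM\GG=N\GG$ for some $J\in\SL_2(\OO)$.

\begin{cor}\label{cor_class}
Let $M,N\in\GL_2^+(K)$ be primitive. If $\det M=\det N$, then $C_M$ and $C_N$ coincide in $X_D$. If they coincide, then $\det M/\det N$ is a unit.
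\end{cor}

\begin{proof}
Let $\det M=\det N$. By Theorem~\ref{thm_trans} some $\gamma\in\Gamma$ takes $\xi_M$ to $\xi_N$, which means $\gamma M^{-1}\OO^2=N^{-1}\OO^2$. Then $J=N\gamma M^{-1}$ lies in $\SL_2(\OO)$, and $JM\GG=N\GG$.

Conversely, let $JM\GG=N\GG$. The matrix $g=N^{-1}JM$ preserves $\GG$, so it normalizes $\Delta=\Gamma$. Hence $g\OO_\pp^2$ is $\Gamma$-stable, and $g\in K^*\GL_2(\OO_\pp)$ for every $\pp$ by Lemma~\ref{lem_lattice}. So $N$ has the same level as $Ng=JM$, and thus as $M$.
\end{proof}

Multiplying $M$ by a unit does not change $C_M$. For narrow class number one, every totally positive unit is a square, so in that case the level is a complete invariant of $C_M$.

\subsection{Other Discriminants}\label{sec_other}

The same arguments cover the remaining fundamental discriminants, away from certain primes. Put $w=\sqrt D/2$ if $4\mid D$. Let $L_D$ now be glued from $[0,b]\times[0,1]\cup[0,1]\times[0,a]$, with $a$, $b$ and an ideal $\mathfrak e$ as follows. Theorem~\ref{thm_mcm} holds for these surfaces as well.
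\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $a$ & $b$ & $\mathfrak e$\\ \hline
$D\equiv1\bmod 8$, odd spin & $w$ & $w$ & $(2,w)$\\ \hline
$D\equiv1\bmod 8$, even spin & $w+1$ & $w-1$ & $(ab)$\\ \hline
$D\equiv0\bmod 4$ & $w$ & $w+1$ & $(ab)$\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{thm_other}
In these cases the formula of Theorem~\ref{thm_main} holds whenever the level $\nn$ of $M$ is prime to $\mathfrak e$.
\end{thm}

\begin{proof}
In each row $b^\sigma=1-a$. So $b(a-1)$ and $a(b-1)$ are integers, and $\theta=ab$ satisfies $\OO=\ZZ[\theta]$. The horizontal and vertical cylinders show that $\Gamma$ contains $T=\mat1b01$ and $Z=\mat10a1$. In the first row $L,L'\in\Gamma$ as well. Indeed, $\nu$ is now even, so in the proof of Lemma~\ref{lem_four} the rotation of $I$ is trivial, and the second twist number becomes $(w+1)/4$.

Thus $\Gamma$ contains a transversal pair at every $\pp\nmid\mathfrak e$. The proofs of Lemmas~\ref{lem_finite} and~\ref{lem_lattice} are unchanged, so $\Delta\subset\SL_2(\OO_\pp)$ for $\pp\mid\nn$. For $\pp\nmid\nn$ we have $M\in K^*\GL_2(\OO_\pp)$. Hence the group \eqref{eq_stab} is integral at every prime, and it equals $\Gamma\cap G_M$.

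It remains to check that our transvections act transitively on each $\PP(\OO/\nn_p)$. There are three possibilities.
\begin{itemize}
\item[(i)] $\theta$ is prime to $p$. Then $a\not\equiv0,1$ modulo each prime above $p$. Since $\OO=\ZZ[a]$, the hypothesis of Proposition~\ref{prop_unit} on $p=2,3$ holds. It applies to $T,Z$ after conjugation by $\diag(a,1)$.
\item[(ii)] $p$ is split and $\nn_p$ is a power of a prime $\pp\nmid\theta$. Then Lemma~\ref{lem_pair} applies to $T,Z$.
\item[(iii)] We are in the first row and $p$ is an odd divisor of $\nu$. Then Proposition~\ref{prop_split} applies.
\end{itemize}
The proofs of Theorems~\ref{thm_trans} and~\ref{thm_main} now go through as before.
\end{proof}

\begin{thebibliography}{CLLT94}

\bibitem[Bai07]{Bai07} M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. 11 (2007), 1887--2073.

\bibitem[Cale25]{Cal25} F.~Calegari, \emph{The adelic closure of triangle groups}, Groups Geom. Dyn. (2025), arXiv:2407.20374.

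\bibitem[Calt04]{Cal04} K.~Calta, \emph{Veech surfaces and complete periodicity in genus two}, J. Amer. Math. Soc. 17 (2004), 871--908.

\bibitem[CLLT94]{CLLT94} S.-P.~Chan, M.-L.~Lang, C.-H.~Lim and S.-P.~Tan, \emph{The invariants of the congruence subgroups $G_0(\mathfrak P)$ of the Hecke group $G_5$}, Illinois J. Math. 38 (1994), no.~4.

\bibitem[GP21]{GP21} R.~Guti\'errez-Romo and A.~Pardo, \emph{Permutation of periodic points of Veech surfaces in $\mathcal H(2)$}, arXiv:2111.13638.

\bibitem[HZ76]{HZ76} F.~Hirzebruch and D.~Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. 36 (1976), 57--113.

\bibitem[McM03]{McM03} C.~McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem[MZ16]{MZ16} M.~M\"oller and D.~Zagier, \emph{Modular embeddings of Teichm\"uller curves, derivatives of modular forms, and generalized Picard--Fuchs equations}, Compos. Math. 152 (2016), arXiv:1503.05690.

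\bibitem[SW18]{SW18} J.-C.~Schlage-Puchta and G.~Weitze-Schmith\"usen, \emph{Totally non congruence Veech groups}, arXiv:1802.05024.

\bibitem[Ser68]{Ser68} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Vee89]{Vee89} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem[Wei12]{Wei12} C.~Wei\ss, \emph{Twisted Teichm\"uller curves}, arXiv:1208.1895.

\bibitem[Wei13]{Wei13} C.~Wei\ss, \emph{Non-congruence of homology Veech groups in genus two}, arXiv:1301.6495.

\bibitem[WS12]{WS12} G.~Weitze-Schmith\"usen, \emph{The deficiency of being a congruence group for Veech groups of origamis}, arXiv:1208.1936.

\end{thebibliography}

\end{document}
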